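\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\sP}{\mathscr P}
\newcommand{\D}{\mathscr D}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\title{\bf A Short Proof of the Wasserstein Limit Theorems for Empirical
Measures of Diffusions on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_t$ be the empirical measure of the (reflecting) diffusion with
generator $L=\Delta+\nabla V$ and invariant law $\mu$ on a compact connected
$d$-dimensional Riemannian manifold $M$, and let $\{\lambda_i\}_{i\ge1}$ be the
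positive eigenvalues of $-L$. Wang and Zhu proved, when $\partial M$ is empty or
convex, that
$$\lim_{t\to\infty}t\,\E^x[\W_2(\mu_t,\mu)^2]=\sum_{i=1}^\infty\frac2{\lambda_i^2}
\quad\text{uniformly in }x\in M,$$
and identified the limit law of $t\W_2(\mu_t,\mu)^2$ for $d\le3$. We derive both
results from one elementary deterministic inequality, which compares
$\W_2(\nu,\mu)$ with a fixed number of Fourier coefficients of an arbitrary
probability measure $\nu$. No curvature bound, semigroup gradient estimate or
time-dependent smoothing is needed, and the convexity assumption is removed.
The accompanying large deviation principle is also proved directly.
\end{abstract}

\section{Introduction and main result}

Throughout, $M$ is a compact connected Riemannian manifold of dimension $d$,
with distance $\rho$ and with a smooth, possibly empty, boundary $\partial M$.
We fix $V\in C^2(M)$, normalized so that $\mu(\dd x):=\e^{V(x)}\dd x$ has mass
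one. Let $X_t$ be the diffusion with generator $L:=\Delta+\nabla V$, reflected
at $\partial M$, and write $\PP^x,\E^x$ for its law and expectation when
$X_0=x$. The positive (Neumann) eigenvalues of $-L$, repeated according to
multiplicity, are $\lambda_1\le\lambda_2\le\cdots$.

The set $\sP$ of probability measures on $M$ is compact for the weak topology,
which is metrized by
$$\W_2(\nu_0,\nu_1):=\min_{\pi}\Big(\int_{M\times M}\rho^2\,\dd\pi\Big)^{1/2},$$
the minimum being over couplings $\pi$ of $\nu_0$ and $\nu_1$. We study the
distance to $\mu$ of the empirical measure
$$\mu_t:=\frac1t\int_0^t\delta_{X_s}\,\dd s,\qquad t>0.$$
Write $\nu(f):=\int f\,\dd\nu$, and let $H^1$ be the Sobolev space of functions
$g$ with $g,|\nabla g|\in L^2(\mu)$. Set $I_\mu(\nu):=\mu(|\nabla g|^2)$ if
$\nu=g^2\mu\in\sP$ with $0\le g\in H^1$, and $I_\mu(\nu):=\infty$ otherwise.
With $\inf\emptyset=\infty$, define
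$$I(r):=\inf\{I_\mu(\nu):\ \nu\in\sP,\ \W_2(\nu,\mu)^2\ge r\},\qquad r\ge0.$$

\begin{thm}\label{T1}
The following hold whether or not $\partial M$ is convex.
\begin{enumerate}
\item[$(1)$] Uniformly in $x\in M$,
$$\lim_{t\to\infty}t\,\E^x[\W_2(\mu_t,\mu)^2]=\sum_{i=1}^\infty\frac2{\lambda_i^2}.$$
The sum is finite exactly when $d\le3$.
\item[$(2)$] The sets $\{I\le\alpha\}$, $0\le\alpha<\infty$, are compact, and for
every $A\subset[0,\infty)$, with interior $A^\circ$ and closure $\bar A$,
\begin{align*}
\liminf_{t\to\infty}\frac1t\log\inf_{x\in M}\PP^x\big(\W_2(\mu_t,\mu)^2\in A^\circ\big)
&\ge-\inf_{A^\circ}I,\\
\limsup_{t\to\infty}\frac1t\log\sup_{x\in M}\PP^x\big(\W_2(\mu_t,\mu)^2\in\bar A\big)
&\le-\inf_{\bar A}I.
\end{align*}
\item[$(3)$] Let $d\le3$ and $\Xi:=\sum_{i\ge1}2\xi_i^2/\lambda_i^2$, where the
$\xi_i$ are independent standard Gaussian variables. Then
$$\lim_{t\to\infty}\sup_{x\in M}
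\big|\PP^x\big(t\W_2(\mu_t,\mu)^2<a\big)-\PP(\Xi<a)\big|=0,\qquad a\in\R.$$
\end{enumerate}
\end{thm}

This contains the main theorem of Wang and Zhu
\cite[Theorem 1.1]{WZ}.\footnote{Two squares are missing from the statement in
the preprint of \cite{WZ}: on $\W_2$ in the definition of $I$, and on the
eigenvalues in the limit variable. We use the forms that appear in its proof.}
They prove (1) and (3) for empty or convex boundary. For a general boundary they
obtain the lower bound in (1) up to a factor $c\in(0,1]$, so Theorem \ref{T1}
shows that one can always take $c=1$. Their separate theorems on convergence
rates for $d\ge4$ are not considered here.

Let us compare the proof with earlier ones. Following the method of Ambrosio,
Stra and Trevisan \cite{AST} for random matching, \cite{WZ} smooths $\mu_t$ by
the heat semigroup. For the upper bound the smoothing time must tend to zero as
$t\to\infty$, which calls for $L^p$ estimates of a gradient and of the
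reciprocal of a logarithmic mean. The lower bound uses a viscous
Hamilton--Jacobi equation, gradient and boundary local time estimates, and
$\W_2$-contraction of the semigroup, the step where convexity enters. The
extensions by Wang \cite{W23} and Wang, Wu and Zhu \cite{WWZ} cover more general
processes and higher moments. They also rely on gradient estimates and
contraction, and on manifolds they give the exact limit for empty or convex
boundary; see the survey \cite{W24}.

Here we keep only the first $n$ Fourier modes of $\mu_t$, where \emph{$n$ stays
fixed while $t\to\infty$}. Theorem \ref{T2} says that $\W_2(\nu,\mu)$ equals the
$H^{-1}$ norm of the first $n$ modes of $\nu-\mu$, up to a quadratic error and
three times the $H^{-1}$ norm of the other modes. Its constant comes from the
equivalence of norms in finite dimension and never has to be estimated. What
remains for (1) and (3) is a central limit theorem in $\R^n$ and a second moment
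bound for the other modes, both valid for every starting point.

The individual ingredients have known sources. Lemma \ref{L1} is a variant of
Peyre's inequality \cite{P}, and its proof is the Hamilton--Jacobi argument used
in \cite{AST,L,WZ}, arranged so as to allow singular measures. Ambrosio and
Glaudo \cite{AG}, and Trevisan, Wang and Zhu \cite{TWZ} for diffusions in
dimension four, used such an inequality to bound the cost of heat smoothing.
Goldfeld, Kato, Nietert and Rioux \cite{GKNR} derived limit laws for
Gaussian-smoothed distances from a Lipschitz bound and a directional derivative
in a dual Sobolev norm, which is close in spirit to Theorem \ref{T2}. Our lower
bound is the Taylor expansion by which Otto and Villani \cite[Section 7]{OV}
linearize Talagrand's inequality. The second moment identity in Lemma \ref{L2}
appears in \cite{WZ}, Lemma \ref{L3} uses the classical martingale method
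\cite{B}, and Lemma \ref{L4} is the theorem of Donsker and Varadhan \cite{DV},
proved by their change of measure. Our contribution is the fixed truncation
expressed by Theorem \ref{T2}, and the observation that it suffices.

Section 2 establishes the deterministic inequality, and Section 3 deduces
Theorem \ref{T1}.

\section{A spectral estimate for the Wasserstein distance}

Let $P_r$ be the semigroup of $X$, and let $\D$ be the set of $u\in C^2(M)$ whose
normal derivative vanishes on $\partial M$. Besides It\^o calculus and basic
functional analysis, the paper uses the following textbook facts; see
\cite{C,D,GT} for the first two and \cite[Theorem 5.10]{V} for the third.

\begin{enumerate}
\item[\bf(F1)] $L^2(\mu)$ has an orthonormal basis $1,\phi_1,\phi_2,\dots$ in
$\D$ with $L\phi_i=-\lambda_i\phi_i$. The ratio $\lambda_i/i^{2/d}$ lies between
two positive constants, and $\mu(|\nabla f|^2)=\sum_i\lambda_i\mu(f\phi_i)^2$
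for $f\in H^1$. For $f\in C^\infty(M)$, the largest (Neumann) eigenvalue of
$L+f$ is $\sup\{\mu(fg^2-|\nabla g|^2):g\in H^1,\ \mu(g^2)=1\}$, and it has a
strictly positive eigenfunction in $\D$.
\item[\bf(F2)] For $r>0$, $P_r$ maps $L^2(\mu)$ into $\D$, and its kernel with
respect to $\mu$ is the uniformly convergent series
$p_r(x,y)=1+\sum_i\e^{-\lambda_ir}\phi_i(x)\phi_i(y)$. There is a constant
$\kappa$ such that $0<p_r\le\kappa r^{-d/2}$ for $r\le1$. If $f\in C(M)$, then
$P_rf\to f$ uniformly as $r\downarrow0$.
\item[\bf(F3)] (Kantorovich duality.) Put $Q_0f:=f$ and
$Q_sf(x):=\min_y\{f(y)+\rho(x,y)^2/(2s)\}$ for $s>0$. Then
$\frac12\W_2(\nu_0,\nu_1)^2=\sup\{\nu_1(Q_1f)-\nu_0(f):f\text{ Lipschitz}\}$.
\end{enumerate}

For $\nu\in\sP$ and $n\ge1$, let
$$S_n(\nu):=\Big(\sum_{i\le n}\frac{\nu(\phi_i)^2}{\lambda_i}\Big)^{1/2},\qquad
R_n(\nu):=\Big(\sum_{i>n}\frac{\nu(\phi_i)^2}{\lambda_i}\Big)^{1/2}\in[0,\infty].$$

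\begin{thm}\label{T2}
For each $n\ge1$ there is a constant $c_n$ such that
\begin{equation}\label{key}
-c_nS_n(\nu)^2\le\W_2(\nu,\mu)-S_n(\nu)\le c_nS_n(\nu)^2+3R_n(\nu),
\qquad\nu\in\sP.
\end{equation}
\end{thm}

In the proof we abbreviate $W=\W_2(\nu,\mu)$, $S=S_n(\nu)$ and $R=R_n(\nu)$.

\subsection{Upper bound estimate}

For a finite signed measure $\sigma$ with $\sigma(M)=0$, let
$\|\sigma\|_{-1}^2:=\sum_{i\ge1}\sigma(\phi_i)^2/\lambda_i$. When this is finite,
\begin{equation}\label{dual}
\sigma(f)\le\|\sigma\|_{-1}\,\mu(|\nabla f|^2)^{1/2}
\quad\text{for every Lipschitz }f.
\end{equation}
To see this, apply the Cauchy--Schwarz inequality to
$\sigma(P_rf)=\sum_i\e^{-\lambda_ir}\sigma(\phi_i)\mu(f\phi_i)$ and let
$r\downarrow0$.

\begin{lem}\label{L1}
Let $\nu_0,\nu_1\in\sP$ satisfy $\nu_0\ge a^2\mu$ and $\nu_1\ge b^2\mu$ for
constants $a>0$, $b\ge0$. Then
$$\W_2(\nu_0,\nu_1)\le\frac2{a+b}\|\nu_1-\nu_0\|_{-1}.$$
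\end{lem}

\begin{proof}
Denote the right-hand side by $H$; we may assume that it is finite. Let $f$ be
Lipschitz. The function $(s,x)\mapsto Q_sf(x)$ is non-increasing in $s$. It is
Lipschitz on $[0,1]\times M$, because any minimizer $y$ in its definition
satisfies $\rho(x,y)\le2s\,\mathrm{Lip}(f)$. Moreover,
$(s',x')\mapsto f(y)+\rho(x',y)^2/(2s')$ touches it from above at $(s,x)$. So at
every interior point of differentiability, hence almost everywhere,
\begin{equation}\label{HJ}
\partial_sQ_sf(x)=-\frac{\rho(x,y)^2}{2s^2}\le-\frac12|\nabla Q_sf(x)|^2.
\end{equation}

Put $w_s:=(1-s)a+sb$ and $\theta_s:=\frac2{a+b}\int_0^sw_r\,\dd r$, which
increases from $0$ to $1$ on $[0,1]$. Then
$$\nu_s:=(1-\theta_s)\nu_0+\theta_s\nu_1\ge
\{a^2+\theta_s(b^2-a^2)\}\mu=w_s^2\mu.$$
For $h>0$ we have $Q_{s+h}f-Q_sf\le0$, and therefore
$\nu_s(Q_{s+h}f-Q_sf)\le w_s^2\mu(Q_{s+h}f-Q_sf)$. By this, \eqref{dual} and
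\eqref{HJ}, the Lipschitz function $F(s):=\nu_s(Q_sf)$ satisfies, for almost
every $s$,
$$F'(s)\le\frac{2w_s}{a+b}(\nu_1-\nu_0)(Q_sf)+w_s^2\mu(\partial_sQ_sf)
\le Hz_s-\frac{z_s^2}2\le\frac{H^2}2,$$
where $z_s:=w_s\,\mu(|\nabla Q_sf|^2)^{1/2}$. Thus
$\nu_1(Q_1f)-\nu_0(f)\le H^2/2$, and {\bf(F3)} gives the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{key}]
Let $g:=\sum_{i\le n}\nu(\phi_i)\phi_i$. By the Cauchy--Schwarz inequality,
$\|g\|_\infty\le\eta:=K_nS$, where
$K_n:=\|\sum_{i\le n}\lambda_i\phi_i^2\|_\infty^{1/2}$.

Suppose that $\eta\le\frac12$. Then $\nu':=(1+g)\mu$ belongs to $\sP$, both
$\nu'$ and $\mu$ dominate $(1-\eta)\mu$, and $\|\nu'-\mu\|_{-1}=S$,
$\|\nu-\nu'\|_{-1}=R$. Apply Lemma \ref{L1} with $a=\sqrt{1-\eta}$, first to
$(\nu',\mu)$ with $b=a$ and then to $(\nu',\nu)$ with $b=0$. This gives
$$W\le\W_2(\nu',\mu)+\W_2(\nu',\nu)\le\frac{S+2R}{\sqrt{1-\eta}}
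\le(1+\eta)(S+2R)\le S+K_nS^2+3R.$$

If $\eta>\frac12$, then $S\le2K_nS^2$. Lemma \ref{L1} for $(\mu,\nu)$ with $a=1$
and $b=0$ gives $W\le2S+2R\le S+2K_nS^2+2R$.
\end{proof}

\subsection{Lower bound estimate}

\begin{proof}[Proof of the lower bound in \eqref{key}]
We may assume that $W<S$. The function
$u:=S^{-1}\sum_{i\le n}\lambda_i^{-1}\nu(\phi_i)\phi_i$ satisfies
$$\mu(u)=0,\qquad\nu(u)=S,\qquad\mu(|\nabla u|^2)=1.$$
The last identity confines $u$ to a bounded subset of
$\mathrm{span}\{\phi_1,\dots,\phi_n\}\subset C^2(M)$. Hence
$\|\nabla^2u\|_\infty\le K_n'$ for a constant $K_n'$ independent of $\nu$, and
$|\nabla u|$ is $K_n'$-Lipschitz. Integrating along curves in $M$ from $x$ to $y$
whose lengths tend to $\rho(x,y)$, we get
$$u(y)-u(x)\le|\nabla u(x)|\,\rho(x,y)+K_n'\rho(x,y)^2.$$
Integrate this against an optimal coupling in which $x$ has law $\mu$ and $y$
has law $\nu$. The Cauchy--Schwarz inequality yields
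$S\le W+K_n'W^2\le W+K_n'S^2$.
\end{proof}

So Theorem \ref{T2} holds with $c_n=\max\{2K_n,K_n'\}$.

\section{Proof of Theorem \ref{T1}}

\subsection{Some lemmas}

The first two lemmas deal with $R_n(\mu_t)$ and $S_n(\mu_t)$. The third is needed
only for Theorem \ref{T1}(2).

\begin{lem}\label{L2}
In every dimension,
\begin{equation}\label{LLN}
\lim_{t\to\infty}\sup_{x\in M}\E^x|\mu_t(f)-\mu(f)|=0,\qquad f\in C(M).
\end{equation}
If $d\le3$, then
$\varepsilon_n:=\sup_{t>0,\,x\in M}\big(t\,\E^x[R_n(\mu_t)^2]\big)^{1/2}\to0$ as
$n\to\infty$.
\end{lem}

\begin{proof}
Since $P_r\phi_i=\e^{-\lambda_ir}\phi_i$, the Markov property gives
\begin{equation}\label{mom}
t\,\E^x[\mu_t(\phi_i)^2]
=\frac2t\int_0^t\E^x[\phi_i(X_s)^2]\int_0^{t-s}\e^{-\lambda_ir}\,\dd r\,\dd s
\le\frac2{\lambda_i}\E^x[\mu_t(\phi_i^2)].
\end{equation}
This proves \eqref{LLN} on the linear span of $1,\phi_1,\phi_2,\dots$, which is
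dense in $C(M)$ by {\bf(F2)}, and hence on all of $C(M)$.

Dividing \eqref{mom} by $\lambda_i$ and summing, we obtain
$\varepsilon_n^2\le2\sup_y\sum_{i>n}\phi_i(y)^2/\lambda_i^2$. Now
$\lambda_i^2\int_0^1r\e^{-2\lambda_ir}\dd r\ge c:=\int_0^{\lambda_1}r\e^{-2r}\dd r>0$.
So for $d\le3$, {\bf(F2)} gives
$$c\sum_{i>n}\frac{\phi_i(y)^2}{\lambda_i^2}
\le\int_0^1r\e^{-\lambda_nr}p_r(y,y)\,\dd r
\le\kappa\int_0^\infty r^{-1/2}\e^{-\lambda_nr}\,\dd r
=\kappa\sqrt{\pi/\lambda_n},$$
which tends to zero.
\end{proof}

By It\^o's formula, for $u\in\D$ the process
\begin{equation}\label{Ito}
Y^u_t:=u(X_t)-u(X_0)-t\mu_t(Lu)
\end{equation}
is a continuous martingale with $\langle Y^u\rangle_t=2t\mu_t(|\nabla u|^2)$. No
boundary term appears, because the normal derivative of $u$ vanishes.

\begin{lem}\label{L3}
Fix $n\ge1$, and let $\Xi_n:=\sum_{i\le n}2\xi_i^2/\lambda_i^2$. Then
$$\sup_{t\ge1,\,x\in M}t^2\,\E^x[S_n(\mu_t)^4]<\infty.$$
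Moreover, for any $t_k\to\infty$ and $x_k\in M$, the law of $t_kS_n(\mu_{t_k})^2$
under $\PP^{x_k}$ converges weakly to that of $\Xi_n$.
\end{lem}

\begin{proof}
We have $tS_n(\mu_t)^2=|Z_t|^2$ for
$Z_t:=(\sqrt{t/\lambda_i}\,\mu_t(\phi_i))_{i\le n}\in\R^n$. Given
$\alpha\in\R^n$, let $u:=\sum_{i\le n}\alpha_i\lambda_i^{-3/2}\phi_i$. By
\eqref{Ito},
$$\big|\langle\alpha,Z_t\rangle-t^{-1/2}Y^u_t\big|\le2t^{-1/2}\|u\|_\infty.$$
As $\langle Y^u\rangle_t\le2t\|\nabla u\|_\infty^2$, the Burkholder--Davis--Gundy
inequality gives the fourth moment bound. Next, the exponential martingale of
$\mathrm it^{-1/2}Y^u$ is bounded on $[0,t]$, so
$$\E^x\exp\big\{\mathrm it^{-1/2}Y^u_t+\mu_t(|\nabla u|^2)\big\}=1.$$
By \eqref{LLN}, replacing the bounded variable $\mu_t(|\nabla u|^2)$ by
$\mu(|\nabla u|^2)=\sum_{i\le n}\alpha_i^2/\lambda_i^2$ changes this expectation
by $o(1)$, uniformly in $x$. Hence
$\E^{x_k}\e^{\mathrm i\langle\alpha,Z_{t_k}\rangle}\to
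\exp(-\sum_{i\le n}\alpha_i^2/\lambda_i^2)$, which is the characteristic function
of $(\sqrt2\,\xi_i/\lambda_i)_{i\le n}$.
\end{proof}

\begin{lem}\label{L4}
The function $I_\mu$ is convex and lower semicontinuous. For closed
$F\subset\sP$ and open $G\subset\sP$,
\begin{align*}
\limsup_{t\to\infty}\frac1t\log\sup_{x\in M}\PP^x(\mu_t\in F)&\le-\inf_FI_\mu,\\
\liminf_{t\to\infty}\frac1t\log\inf_{x\in M}\PP^x(\mu_t\in G)&\ge-\inf_GI_\mu.
\end{align*}
\end{lem}

\begin{proof}
Convexity holds because $g=\{(1-s)g_0^2+sg_1^2\}^{1/2}$ satisfies
$|\nabla g|^2\le(1-s)|\nabla g_0|^2+s|\nabla g_1|^2$. Lower semicontinuity holds
because a bounded sequence in $H^1$ has a subsequence converging weakly in $H^1$
and strongly in $L^2(\mu)$.

For strictly positive $u\in\D$, put $h_u:=-Lu/u$ and $C_u:=\max u/\min u$. By
\eqref{Ito}, the exponential martingale of $Y^{\log u}$ is
$$D_t^u=\frac{u(X_t)}{u(X_0)}\,\e^{t\mu_t(h_u)}.$$
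It is bounded on bounded time intervals, so $\E^xD^u_t=1$.

(a) Let $\beta<\inf_FI_\mu$. By the Fenchel--Moreau theorem and the density of
$C^\infty(M)$ in $C(M)$,
$$I_\mu(\nu)=\sup_{f\in C^\infty(M)}\{\nu(f)-\Lambda(f)\},\qquad
\Lambda(f):=\sup_{\nu'\in\sP}\{\nu'(f)-I_\mu(\nu')\}.$$
By {\bf(F1)}, $\Lambda(f)$ is the largest eigenvalue of $L+f$, and its positive
eigenfunction $u$ has $h_u=f-\Lambda(f)$. So the open sets
$\{\nu:\nu(h_u)>\beta\}$ cover the compact set $F$, and finitely many of them
suffice. Markov's inequality gives
$\PP^x(\mu_t(h_u)>\beta)\le C_u\e^{-\beta t}$ for all $x$, and the upper bound
follows.

(b) Let $\nu=g^2\mu\in G$ with $0\le g\in H^1$. We must show that the lower limit
is at least $-I_\mu(\nu)$. The strictly positive functions
$P_rg/\|P_rg\|_{L^2(\mu)}\in\D$ tend to $g$ in $H^1$ as $r\downarrow0$. So we may
assume that $\nu=u^2\mu$ with $u\in\D$ strictly positive. Then
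$\nu(h_u)=I_\mu(\nu)$, and for $\beta>I_\mu(\nu)$ the set
$G':=\{\nu'\in G:\nu'(h_u)<\beta\}$ is a neighbourhood of $\nu$. Let $\Q^x$ be the
law of the reflecting diffusion with potential $V+2\log u\in C^2(M)$, whose
invariant measure is $\nu$. By Girsanov's theorem,
$$\Q^x(\mu_t\in G')=\E^x\big[D_t^u1_{\{\mu_t\in G'\}}\big]
\le C_u\e^{\beta t}\,\PP^x(\mu_t\in G).$$
By \eqref{LLN} for the new potential, the left-hand side tends to $1$ uniformly
in $x$. Letting $\beta\downarrow I_\mu(\nu)$ completes the proof.
\end{proof}

\subsection{Proof of the three assertions}

\begin{proof}[Proof of Theorem \ref{T1}(1) and (3)]
It suffices to prove convergence along arbitrary sequences $t_k\to\infty$ and
$x_k\in M$. We work under $\PP^{x_k}$, write $\|\cdot\|$ for the
$L^2(\PP^{x_k})$ norm, and set
$$A_k:=\sqrt{t_k}\,\W_2(\mu_{t_k},\mu),\qquad B_{k,n}:=\sqrt{t_k}\,S_n(\mu_{t_k}).$$
Theorem \ref{T2} reads
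\begin{equation}\label{AB}
-c_nt_k^{-1/2}B_{k,n}^2\le A_k-B_{k,n}
\le c_nt_k^{-1/2}B_{k,n}^2+3\sqrt{t_k}\,R_n(\mu_{t_k}).
\end{equation}
Fix $n$ and let $k\to\infty$. By Lemma \ref{L3}, $B_{k,n}\to\sqrt{\Xi_n}$ in law,
with bounded fourth moments. Hence
$$\|B_{k,n}\|^2\to\E\,\Xi_n=\sum_{i\le n}\frac2{\lambda_i^2},\qquad
\|c_nt_k^{-1/2}B_{k,n}^2\|\to0.$$

If $d\ge4$, then $\sum_i\lambda_i^{-2}=\infty$ by {\bf(F1)}. The first inequality
in \eqref{AB} gives $\liminf_k\|A_k\|^2\ge\E\,\Xi_n$ for every $n$, which proves
(1).

If $d\le3$, then $\E\,\Xi=\sum_i2\lambda_i^{-2}<\infty$ by {\bf(F1)}, so
$\sqrt{\Xi_n}\to\sqrt\Xi$ in $L^2$. By \eqref{AB} and Lemma \ref{L2},
$$\limsup_{k\to\infty}\|A_k-B_{k,n}\|\le3\varepsilon_n,\qquad
\lim_{n\to\infty}\varepsilon_n=0.$$
Therefore $\|A_k\|^2\to\E\,\Xi$, which is (1). Likewise, for any bounded
$1$-Lipschitz function $h$ on $\R$,
$$\limsup_{k\to\infty}\big|\E^{x_k}h(A_k)-\E h(\sqrt\Xi)\big|
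\le3\varepsilon_n+\E\big|\sqrt\Xi-\sqrt{\Xi_n}\big|.$$
Letting $n\to\infty$ shows that $A_k^2\to\Xi$ in law. The variable $\Xi$ has no
atoms, being the sum of $2\xi_1^2/\lambda_1^2$ and an independent variable. This
proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2)]
The map $\Phi:=\W_2(\cdot,\mu)^2$ is continuous on $\sP$. If $\Phi(\nu)\ge r$,
then $\Phi((1-s)\mu+s\nu)=r$ for some $s\in[0,1]$. By convexity and
$I_\mu(\mu)=0$, we have $I_\mu((1-s)\mu+s\nu)\le I_\mu(\nu)$. Thus
$$I(r)=\inf\{I_\mu(\nu):\Phi(\nu)=r\}.$$
By compactness and lower semicontinuity, this infimum is attained when it is
finite. So $\{I\le\alpha\}=\Phi(\{I_\mu\le\alpha\})$ is compact. The two
inequalities are Lemma \ref{L4} for $G=\Phi^{-1}(A^\circ)$ and
$F=\Phi^{-1}(\bar A)$.
\end{proof}

\end{document}
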